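\documentclass[11pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Yhat}{\widehat Y}
\newcommand{\uh}{\underline h}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sing}{Sing}

\title[A short proof of global smoothing]{A short proof of global smoothing for singular Fano and Calabi-Yau varieties}
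\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tenie's deformation and smoothing theorems for Fano and Calabi-Yau varieties with isolated Du Bois lci singularities, with the same hypotheses and conclusions. It rests on two observations. First, over a general point of the deformation space the singular points move along sections, so neither an induction on the singularities nor a simultaneous resolution is needed. Second, one consequence of Deligne's degeneration theorem for the smooth locus gives both the required first-order deformations of a Calabi-Yau variety and the unobstructedness of its deformations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the singularities of a general deformation of a singular Fano or Calabi-Yau variety. An isolated local complete intersection (lci) singularity can always be smoothed locally, but a compact variety may have too few deformations to realize such a smoothing. For threefolds this problem was studied in \cite{Fri86,NS95,Nam97a,Gro97}. Friedman-Laza \cite{FLa} found that in higher dimensions it is governed by higher Du Bois and higher rational singularities, and Tenie \cite{Ten26} then proved general theorems in every dimension at least three. Our purpose is to give a simpler proof of those theorems.

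\begin{definition}\label{def:varieties}
Let $Y$ be a compact complex variety of dimension $n\ge3$ whose singularities are isolated, lci and Du Bois. We call $Y$ \emph{Fano} if $\omega_Y^{-1}$ is ample. We call $Y$ \emph{Calabi-Yau} if it is K\"ahler, $\omega_Y\cong\cO_Y$ and $H^1(\cO_Y)=0$.
\end{definition}

\begin{definition}\label{def:deforms}
We say that $Y$ \emph{deforms to} a variety with a given property if $Y$ is the central fiber of a proper flat family over a disk whose other fibers have that property. When the property is smoothness, $Y$ is \emph{smoothable}.
\end{definition}

The notions of 1-Du Bois and 1-rational singularity are recalled in Definition \ref{def:higher}, and Tenie's local conditions $(\star_1)$ and $(\star_2)$ in Definition \ref{def:star}. We write $\uh^{p,q}(Y)=\dim\HH^q(Y,\underline\Omega^p_Y)$ for the Hodge-Du Bois numbers.

\subsection{Statement of main results}
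The following are Theorems 1.3--1.5 of the revised version of \cite{Ten26}. Only the proofs are new.

\begin{theorem}\label{thm:A}\textup{(Theorem \ref{thm:CY1})}
Let $Y$ be a Calabi-Yau variety.
\begin{enumerate}
\item $Y$ deforms to a Calabi-Yau variety with only 1-Du Bois singularities.
\item If each singular point is a hypersurface singularity that is not 1-Du Bois, or more generally satisfies $(\star_1)$, then $Y$ is smoothable.
\end{enumerate}
Moreover, all small deformations of $Y$ are Calabi-Yau.
\end{theorem}

A global hypothesis gives control over the singularities that are 1-Du Bois but not 1-rational.

\begin{theorem}\label{thm:B}\textup{(Theorem \ref{thm:CY2})}
Let $Y$ be a Calabi-Yau variety with $\uh^{n-1,2}(Y)=\uh^{1,n-2}(Y)$.
\begin{enumerate}
\item If $Y$ is projective and $H^2(\cO_Y)=0$, then $Y$ deforms to a projective Calabi-Yau variety with only 1-rational singularities.
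\item If each singular point is a hypersurface singularity that is not 1-rational, or more generally satisfies $(\star_2)$, then $Y$ is smoothable.
\end{enumerate}
\end{theorem}

For Fano varieties no global hypothesis is needed.

\begin{theorem}\label{thm:C}\textup{(Theorem \ref{thm:Fano})}
Let $Y$ be a Fano variety.
\begin{enumerate}
\item $Y$ deforms to a Fano variety with only 1-rational singularities.
\item If each singular point is a hypersurface singularity that is not 1-rational, or more generally satisfies $(\star_2)$, then $Y$ is smoothable.
\end{enumerate}
Moreover, all small deformations of $Y$ are Fano.
\end{theorem}

\begin{remark}
As in \cite{Ten26}, the proof of each part (2) also shows that the semiuniversal deformation of $Y$ has smooth base and smooth total space.
\end{remark}

\subsection{Related work}
Namikawa-Steenbrink \cite{NS95} and Friedman-Laza \cite{FLa} compare global first-order deformations with certain local cohomology groups on a resolution. We use the same framework.

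In the Calabi-Yau case, Tenie shows that the global deformations surject onto these groups by means of a theorem of Popa-Shen-Vo on Du Bois complexes \cite[Proposition 5.2]{PSV26}. These deformations are integrated using Friedman's unobstructedness theorem \cite[Theorem 1.6]{Fri25}, whose proof is by $T^1$-lifting. Each part (1) is then obtained by deforming repeatedly. The iteration uses Teissier's description of the normalized discriminant, conservation of Milnor numbers, and semicontinuity of the minimal exponent. For Theorem \ref{thm:B}(1) it also uses vanishing cycles, limit mixed Hodge structures and intersection cohomology.

Imagi \cite{Ima26} has extended the statements (1) beyond lci singularities, following a method of Namikawa \cite{NS95,Nam97b}. His analogue of Theorem \ref{thm:B} assumes a stronger, topological, condition in place of the equality of Hodge-Du Bois numbers. He studies the general fiber of the semiuniversal family, as we do. His argument uses simultaneous resolutions, simultaneous contractions, and the theorem of Popa-Shen-Vo. We treat only the lci case.

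\subsection{Our proof and its relation to prior work}
There are three simplifications.

\emph{No iteration.} If a family has a section through a singular point $x$ of a fiber, its Kodaira-Spencer map to $T^1_x/m_xT^1_x$ vanishes. This computation appears in \cite[Lemma 2.10]{Ten26} and goes back to \cite{Gro97}. There it is applied at the origin of the base, where a section need not exist. At a general point of the base one always exists, and Nakayama's lemma then finishes the argument (Lemma \ref{lem:general} and Proposition \ref{prop:criterion}).

\emph{One statement for both lifting and unobstructedness.} Proposition \ref{prop:hodge} follows in a few lines from Deligne's degeneration theorem, in the spirit of Ambro's injectivity theorem for forms of top degree \cite{Amb14}. It replaces the theorem of Popa-Shen-Vo. It also gives the unobstructedness theorem, when combined with the classical calculation behind the Tian-Todorov theorem \cite{Tia87,Tod89} (see also \cite{Cle05}).

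\emph{No degenerating Hodge structures.} We show that the equality in Theorem \ref{thm:B} persists under deformation by restricting to smooth hyperplane sections (Lemma \ref{lem:persist}).

The use of Nakano-type vanishing in Section \ref{sec:Fano}, the comparison in Lemma \ref{lem:equality}, and the check of the K\"ahler condition in Lemma \ref{lem:open} follow \cite{Ten26}. We include these arguments, so no result of that paper is assumed.

\section{Preliminaries}

Throughout, $Y$ is a compact variety of dimension $n\ge3$ with isolated Du Bois lci singularities, $Z=\Sing(Y)$ and $V=Y\setminus Z$. We fix a projective log resolution $\pi:\Yhat\to Y$ that is an isomorphism over $V$, with reduced exceptional divisor $E$. For $x\in Z$ we choose disjoint small Stein neighborhoods $X_x$, and put $U_x=X_x\setminus\{x\}$ and $E_x=\pi^{-1}(x)$. Singular cohomology has complex coefficients unless indicated otherwise.

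\subsection{Hodge theory of the smooth locus}\label{sec:hodge}
In this subsection $Y$, and hence $\Yhat$, is K\"ahler.

\begin{theorem}[Deligne \cite{Del71}; see \cite{PS08}]\label{thm:Deligne}
The complexes $\Omega^\bullet_{\Yhat}(\log E)$ and $\Omega^\bullet_{\Yhat}(\log E)(-E)$ compute $H^*(V)$ and $H^*_c(V)$. Their Hodge-to-de Rham spectral sequences degenerate at $E_1$ and give the Hodge filtrations of the mixed Hodge structures on these groups. Thus
\[
\Gr_F^pH^{p+q}(V)=H^q(\Omega^p_{\Yhat}(\log E)),\qquad
\Gr_F^pH_c^{p+q}(V)=H^q(\Omega^p_{\Yhat}(\log E)(-E)).
\]
\end{theorem}

For $p>0$ the last group has dimension $\uh^{p,q}(Y)$ \cite[Example 7.25]{PS08}. We need nothing else about the complexes $\underline\Omega^p_Y$ with $p>0$.

The link of an isolated lci singularity is $(n-2)$-connected \cite{Ham71}, so $H^k(Y,V)=0$ for $k\le n-1$. We obtain injections of mixed Hodge structures
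\begin{equation}\label{eq:link}
H^k_c(V)=H^k(Y)\hookrightarrow H^k(V)\qquad(2\le k\le n-1).
\end{equation}

\subsection{Higher singularities}
The tangent bundle $T_V=\Omega_V^{n-1}\otimes\omega_V^{-1}$ has two natural extensions to $\Yhat$:
\[
\cG_1=\Omega^{n-1}_{\Yhat}(\log E)\otimes\pi^*\omega_Y^{-1},\qquad \cG_2=\cG_1(-E).
\]
For $x\in Z$ put $K_{i,x}=H^2_{E_x}(\cG_i)$. This is an $\cO_{Y,x}$-module of finite length.

\begin{definition}[{\cite[Definition 2.6]{FLa}, \cite[\S2.2]{Ten26}}]\label{def:higher}
The singularity $x$ is \emph{1-Du Bois} if $K_{1,x}=0$, and \emph{1-rational} if $K_{2,x}=0$.
\end{definition}

In terms of Steenbrink's invariants, $\dim K_{1,x}=b^{1,n-2}$ and $\dim K_{2,x}=b^{1,n-2}+\ell^{1,n-2}$. So these definitions agree with the general ones, by \cite[Theorems 5.2 and 5.3]{FLb}.

\subsection{Local and global deformations}\label{sec:def}
Put $\TT^j_Y=\Ext^j(\Omega^1_Y,\cO_Y)$ and $T^1_x=\Ext^1(\Omega^1_{Y,x},\cO_{Y,x})$. The spaces $\TT^1_Y$ and $T^1_x$ classify first-order deformations of $Y$ and of the germ $(Y,x)$. Obstructions to deforming $Y$ lie in $\TT^2_Y$ and are compatible with restriction to open subsets. The first part of the next lemma is due to Schlessinger \cite{Sch71}.

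\begin{lemma}\label{lem:restrict}
\begin{enumerate}
\item Restriction gives isomorphisms
\[
\TT^1_Y\cong H^1(V,T_V),\qquad T^1_x\cong H^1(U_x,T_{U_x}),\qquad H^1(Y,\cO_Y)\cong H^1(V,\cO_V).
\]
\item Restriction embeds $\TT^2_Y$ in the image of $H^2(\Yhat,\cG_i)\to H^2(V,T_V)$, for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cO_Y$ has depth $n\ge3$ along $Z$, the local cohomology sheaves $\mathcal H^j_Z(\cO_Y)$ vanish for $j\le2$. Hence, for $\mathcal F$ coherent, the restriction of $\Ext^j(\mathcal F,\cO)$ from $Y$ to $V$, or from $X_x$ to $U_x$, is bijective for $j=1$ and injective for $j=2$. This gives (1) and the injectivity in (2).

On the Stein space $X_x$, the conormal sequence is a free resolution of $\Omega^1$ of length one. So a class $o\in\TT^2_Y$ vanishes on each $X_x$, and therefore on each $U_x$. By the Mayer-Vietoris sequence for $\Yhat=V\cup\bigsqcup_x\pi^{-1}(X_x)$, the pair $(o|_V,0)$ comes from $H^2(\Yhat,\cG_i)$.
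\end{proof}

Let $f:\cY\to(S,0)$ be the semiuniversal deformation of $Y$, with fibers $Y_t$. We shrink $S$ freely. We may then assume the following two standard facts.
\begin{itemize}
\item The Kodaira-Spencer map $T_tS\to\TT^1_{Y_t}$ is surjective for all $t$ (openness of versality, \cite[pp.~600--601]{Dou74}).
\item Every $Y_t$ has isolated Du Bois lci singularities. For the openness of the Du Bois (equivalently, log canonical) condition see \cite{Ish86,KS16}, or \cite{Ima26} for the statement over an arbitrary analytic base.
\end{itemize}
For a singular point $x$ of a fiber $Y_t$, the Kodaira-Spencer map induces
\[
\kappa_x:T_tS\longrightarrow T^1_x/m_xT^1_x .
\]

\begin{lemma}\label{lem:general}
Suppose that $S$ is smooth. There is a nowhere dense closed analytic subset $D\subset S$ with the following properties.
\begin{enumerate}
\item If $t\notin D$, then $\kappa_x=0$ at every singular point $x$ of $Y_t$.
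\item If $\kappa_x$ is surjective at every singular point of $Y$, then, after shrinking $S$, the total space $\cY$ is smooth and so is $Y_t$ for $t\notin D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a singular point of $Y_t$, of embedding dimension $n+k$ with $k\ge1$. Near $x$, the space $\cY$ is cut out in $\CC^{n+k}\times S$ by $k$ equations $G(z,s)=0$, and $\partial G/\partial z$ vanishes at $x$. The module $T^1_x$ is the cokernel of $\partial G/\partial z$ over $\cO_{Y_t,x}$. So $T^1_x/m_xT^1_x=\CC^k$, and $\kappa_x$ is the value of $\partial G/\partial s$ at $x$. Thus the Zariski tangent space of $\cY$ is
\begin{equation}\label{eq:tangent}
T_x\cY=\CC^{n+k}\oplus\ker\kappa_x .
\end{equation}
In particular, $\cY$ is smooth at $x$ exactly when $\kappa_x$ is surjective.

Let $\Sigma\subset\cY$ be the analytic set of singular points of fibers, with its reduced structure. It is finite over $S$. Hence it is an unramified covering, possibly empty, over the complement of a nowhere dense closed analytic set $D$. If $t\notin D$, then $T_x\Sigma\subset T_x\cY$ maps onto $T_tS$, and \eqref{eq:tangent} gives $\kappa_x=0$. This proves (1).

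In (2), $\cY$ is smooth along $Y$, hence everywhere after shrinking $S$. So every $\kappa_x$ surjects onto a nonzero space. By (1), the fibers over $S\setminus D$ have no singular points.
\end{proof}

When $S$ is smooth we take it to be a ball, and we call $t$ \emph{general} if $t\notin D$. There is a holomorphic map from a disk to $S$ that sends the center to $0$ and all other points to general points. So $Y$ deforms to its general fibers, in the sense of Definition \ref{def:deforms}.

\subsection{A criterion for global smoothings}
By Lemma \ref{lem:restrict}, the connecting map in local cohomology is an $\cO_{Y,x}$-linear map
\[
T^1_x=H^1(U_x,\cG_i)\longrightarrow K_{i,x}.
\]

\begin{definition}\label{def:star}
Following \cite{Ten26}, we say that $x$ satisfies $(\star_i)$ if the induced map $T^1_x/m_xT^1_x\to K_{i,x}/m_xK_{i,x}$ is bijective.

We say that $Y$ satisfies $(\mathrm I_i)$ if the restriction $H^2(\Yhat,\cG_i)\to H^2(V,T_V)$ is injective.
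\end{definition}

All three theorems will follow from the next statement.

\begin{proposition}\label{prop:criterion}
Suppose that $S$ is smooth, and let $i\in\{1,2\}$.
\begin{enumerate}
\item If $t$ is general and $Y_t$ satisfies $(\mathrm I_i)$, then $K_{i,x}=0$ at every singular point of $Y_t$.
\item Suppose that $Y$ satisfies $(\mathrm I_i)$. Then each hypersurface singularity of $Y$ with $K_{i,x}\ne0$ satisfies $(\star_i)$. If all singular points of $Y$ satisfy $(\star_i)$, then $\cY$ and its general fibers are smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the local cohomology sequence
\[
\TT^1_Y=H^1(V,T_V)\longrightarrow\bigoplus_{x\in Z}K_{i,x}\longrightarrow H^2(\Yhat,\cG_i)\longrightarrow H^2(V,T_V).
\]
Under $(\mathrm I_i)$ the first map is surjective, and its component at $x$ factors through $T^1_x$. The same applies to any fiber $Y_t$ that satisfies $(\mathrm I_i)$. At each singular point of such a fiber, the composition
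\[
T_tS\xrightarrow{\ \kappa_x\ }T^1_x/m_xT^1_x\longrightarrow K_{i,x}/m_xK_{i,x}
\]
is therefore surjective. For general $t$ we have $\kappa_x=0$, so $K_{i,x}=0$ by Nakayama's lemma. This proves (1).

Now take $t=0$. At a hypersurface singularity with $K_{i,x}\neq0$, the second arrow maps a line onto a nonzero space, so $(\star_i)$ holds. Whenever $(\star_i)$ holds, $\kappa_x$ is surjective. Lemma \ref{lem:general}(2) now gives (2).
\end{proof}

\section{Smoothing Fano varieties}\label{sec:Fano}

We need one vanishing theorem, due to Guill\'en, Navarro Aznar, Puerta and Steenbrink \cite[Theorem 2]{Ste85}. If $L$ is an ample line bundle on $Y$, then
\begin{equation}\label{eq:vanishing}
H^q(\Yhat,\Omega^p_{\Yhat}(\log E)(-E)\otimes\pi^*L)=0\qquad\text{for }p+q>n.
\end{equation}

\begin{theorem}\label{thm:Fano}
Let $Y$ be a Fano variety. Then $S$ is smooth and every $Y_t$ is Fano. A general $Y_t$ has only 1-rational singularities, and it is smooth under the hypothesis of Theorem \ref{thm:C}(2).
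\end{theorem}

\begin{proof}
Ampleness is an open condition, so every $Y_t$ is Fano. By \eqref{eq:vanishing} with $L=\omega_Y^{-1}$ we have $H^2(\Yhat,\cG_2)=0$. Hence $\TT^2_Y=0$ by Lemma \ref{lem:restrict}(2), and $S$ is smooth. The same vanishing shows that every $Y_t$ satisfies $(\mathrm I_2)$. Apply Proposition \ref{prop:criterion} with $i=2$.
\end{proof}

\section{Smoothing Calabi-Yau varieties}

In this section $Y$ is Calabi-Yau. Fix a generator $\sigma$ of $\omega_Y$. It identifies $\cG_1$ with $\Omega^{n-1}_{\Yhat}(\log E)$ and, by contraction, $T_V$ with $\Omega^{n-1}_V$. Lemma \ref{lem:restrict}(1) gives
\begin{equation}\label{eq:H1}
H^1(V,\Omega^n_V)\cong H^1(Y,\cO_Y)=0.
\end{equation}

\begin{proposition}\label{prop:hodge}
Let $c\in H^2(\Yhat,\Omega^{n-1}_{\Yhat}(\log E))$. Suppose that there is a $d$-exact $C^\infty$ form $\eta=\eta^{n,1}+\eta^{n-1,2}$ on $V$ such that $\eta^{n-1,2}$ is a Dolbeault representative of $c|_V$. Then $c=0$. In particular, taking $\eta=0$, the variety $Y$ satisfies $(\mathrm I_1)$.
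\end{proposition}

\begin{proof}
By Theorem \ref{thm:Deligne}, $c$ lifts to a class $\tilde c$ in the first of the groups
\[
\HH^{n+1}(\Yhat,\Omega_{\Yhat}^{\ge n-1}(\log E))\longrightarrow\HH^{n+1}(V,\Omega_V^{\ge n-1})\longrightarrow H^{n+1}(V),
\]
and the composition is injective. The middle group is computed by $C^\infty$ forms with components of type $(p,q)$, $p\ge n-1$, so $\eta$ defines a class in it. By \eqref{eq:H1} and the exact sequence
\[
H^1(V,\Omega^n_V)\longrightarrow\HH^{n+1}(V,\Omega_V^{\ge n-1})\longrightarrow H^2(V,\Omega_V^{n-1}),
\]
this class equals $\tilde c|_V$. Since $\eta$ is exact, $\tilde c$ maps to zero in $H^{n+1}(V)$. Hence $\tilde c=0$, and so $c=0$.
\end{proof}

The proposition also gives Friedman's unobstructedness theorem \cite[Theorem 1.6]{Fri25}.

\begin{theorem}\label{thm:unobstructed}
The base $S$ is smooth.
\end{theorem}

\begin{proof}
Let $A'\to A$ be a surjection of local Artin $\CC$-algebras with one-dimensional kernel $\CC\epsilon$, so that $\epsilon\, m_{A'}=0$. Let $Y_A$ be a deformation of $Y$ over $A$, and let $o\in\TT^2_Y$ be the obstruction to lifting it to $A'$. We must show that $o=0$. By Lemma \ref{lem:restrict}(2) and Proposition \ref{prop:hodge}, it is enough to represent $o|_V$ by the second component of an exact form $\eta^{n,1}+\eta^{n-1,2}$.

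The class $o|_V$ is the obstruction to lifting the induced deformation $V_A$ of $V$. We use its Kodaira-Spencer description, which is valid on any complex manifold (see \cite{Man22}). The deformation $V_A$ is given by a $T_V$-valued $(0,1)$-form $\varphi$ with coefficients in $m_A$. In local coordinates write $\partial_j=\partial/\partial z^j$ and $\varphi=\sum\varphi^j\otimes\partial_j$. The $(1,0)$-forms of $V_A$ are then spanned by the forms $\theta^j=dz^j+\varphi^j$. Substituting $\theta^j$ for $dz^j$ in $\sigma$ gives a globally defined form $\sigma_\varphi$.

By \eqref{eq:H1} and induction on the length of $A$, the form $\sigma$ extends to a relative holomorphic $n$-form on $V_A$. Viewed as an $A$-valued $C^\infty$ form on $V$, this extension is closed. It equals $u\sigma_\varphi$ for a function $u\equiv1\bmod m_A$.

Lift the coefficients of $\varphi$ and $u$ arbitrarily to $A'$, keeping the notation, and put $\Theta=u\sigma_\varphi$. Then $\bar\partial\varphi-\frac12[\varphi,\varphi]=\epsilon\rho$, where $\rho=\sum\rho^j\otimes\partial_j$ represents $o|_V$ up to sign. Using $dz^k=\theta^k-\varphi^k$, we find
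\[
d\theta^j=\bar\partial\varphi^j+\sum_k dz^k\wedge\partial_k\varphi^j
=\epsilon\rho^j+\sum_k\theta^k\wedge\partial_k\varphi^j .
\]
Locally $\Theta$ is a unit times $\theta^1\wedge\dots\wedge\theta^n$, and the $\theta^j$, $d\bar z^j$ form a coframe. The Leibniz rule therefore gives
\[
d\Theta=\beta\wedge\Theta+\epsilon\,(\rho\lrcorner\,\sigma)
\]
for a unique $A'$-valued $(0,1)$-form $\beta$. Since $\Theta$ is closed modulo $\epsilon$, we have $\beta=\epsilon\beta_0$. Thus
\[
d\Theta=\epsilon\eta,\qquad\text{where }\eta=\beta_0\wedge\sigma+\rho\lrcorner\,\sigma .
\]
Applying a linear map $A'\to\CC$ that sends $\epsilon$ to $1$ shows that $\eta$ is exact. Its two terms have types $(n,1)$ and $(n-1,2)$, and the second represents $\pm o|_V$.
\end{proof}

\begin{lemma}\label{lem:open}
Every $Y_t$ is Calabi-Yau.
\end{lemma}

\begin{proof}
Since $H^1(Y,\omega_Y)=0$, the generator $\sigma$ extends to a generator of $\omega_{\cY/S}$ near $Y$. Also $H^1(\cO_{Y_t})=0$ by semicontinuity. By Bingener's theorem \cite[Theorem 6.3]{Bin83}, small deformations of a compact K\"ahler space $Y$ are K\"ahler if $H^2(Y,\RR)\to H^2(\cO_Y)$ is surjective. The injection \eqref{eq:link} for $k=2$ factors through $H^2(\Yhat)$, so $H^2(Y)$ is pure of weight two. As $Y$ is Du Bois, the map $H^2(Y)\to H^2(\cO_Y)$ is the projection to $H^{0,2}$. Any $\alpha\in H^{0,2}$ is the image of the real class $\alpha+\bar\alpha$.
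\end{proof}

\begin{theorem}\label{thm:CY1}
A general $Y_t$ is a Calabi-Yau variety with only 1-Du Bois singularities. It is smooth under the hypothesis of Theorem \ref{thm:A}(2).
\end{theorem}

\begin{proof}
The base is smooth by Theorem \ref{thm:unobstructed}. Every $Y_t$ satisfies $(\mathrm I_1)$ by Lemma \ref{lem:open} and Proposition \ref{prop:hodge}. Apply Proposition \ref{prop:criterion} with $i=1$.
\end{proof}

We turn to the global hypothesis of Theorem \ref{thm:B}. Put $\delta(Y)=\uh^{n-1,2}(Y)-\uh^{1,n-2}(Y)$.

\begin{lemma}\label{lem:equality}
We have $\delta(Y)=\dim\Gr^1_F\bigl(H^{n-1}(V)/H^{n-1}(Y)\bigr)$. If $\delta(Y)=0$, then $Y$ satisfies $(\mathrm I_2)$.
\end{lemma}

\begin{proof}
The Serre dual of $H^2(\cG_2)\to H^2(\cG_1)$ is
\[
H^{n-2}(\Omega^1_{\Yhat}(\log E)(-E))\longrightarrow H^{n-2}(\Omega^1_{\Yhat}(\log E)).
\]
Its source has dimension $\uh^{1,n-2}(Y)$, and its target has dimension $h^2(\cG_2)=\uh^{n-1,2}(Y)$. This map is obtained by applying the exact functor $\Gr_F^1$ to the injection \eqref{eq:link} for $k=n-1$. The formula follows. If $\delta(Y)=0$, the map is bijective, so $(\mathrm I_1)$ implies $(\mathrm I_2)$.
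\end{proof}

\begin{lemma}\label{lem:persist}
Suppose that $Y$ is projective, $H^2(\cO_Y)=0$ and $\delta(Y)=0$. Then, after shrinking $S$, every $Y_t$ is projective and has $\delta(Y_t)=0$.
\end{lemma}

\begin{proof}
Since $H^2(\cO_Y)=0$, an ample line bundle on $Y$ extends to $\cY$, by the exponential sequence. So we may assume that $\cY\subset\mathbb P^N\times S$. Let $V_t$ be the smooth locus of $Y_t$. A general hyperplane cuts out a smooth projective family of divisors $H_t\subset V_t$. Identify all the groups $H^{n-1}(H_t)$ with one vector space $W$ by parallel transport. The Hodge subspaces $W_t^{p,q}$ vary continuously with $t$. The polarization of $W$ given by cup product and the Lefschetz decomposition does not depend on $t$.

The restriction $H^{n-1}(V_t)\to W$ is injective. Indeed, it is dual to the Gysin map $H^{n-1}(H_t)\to H_c^{n+1}(V_t)=H^{n+1}(Y_t)$. The cokernel of that map embeds in $H^{n+1}(Y_t\setminus H_t)$, which vanishes because $Y_t\setminus H_t$ is affine of dimension $n$.

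Let $A_t\subset B_t\subset W$ be the images of $H^{n-1}(Y_t)\subset H^{n-1}(V_t)$, and put $C_t=B_t\cap A_t^\perp$. These are Hodge substructures for the Hodge structure at $t$, and $C_t\cong B_t/A_t$. By Lemma \ref{lem:equality},
\[
\delta(Y_t)=\dim\bigl(C_t\cap W_t^{1,n-2}\bigr).
\]

Every cohomology class on $Y$ extends to a neighborhood of $Y$ in $\cY$. Hence $A_0\subset A_t$ for small $t$. Next, $B_t$ is the annihilator of the cycles on $H_t$ that bound in $V_t$. A cycle on $H_0$ that bounds in $V_0$ does so in a compact subset, and near that subset the family of pairs $(V_t,H_t)$ is differentiably trivial. So the transported cycle bounds in $V_t$ for small $t$. Applying this to a basis of such cycle classes gives $B_t\subset B_0$.

It follows that $C_t\subset C_0$. By hypothesis $C_0\cap W_0^{1,n-2}=0$. By continuity, $C_0\cap W_t^{1,n-2}=0$ for small $t$, and so $\delta(Y_t)=0$.
\end{proof}

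\begin{theorem}\label{thm:CY2}
Suppose that $\delta(Y)=0$.
\begin{enumerate}
\item If $Y$ is projective and $H^2(\cO_Y)=0$, then a general $Y_t$ is a projective Calabi-Yau variety with only 1-rational singularities.
\item Under the hypothesis of Theorem \ref{thm:B}(2), a general $Y_t$ is a smooth Calabi-Yau variety.
\end{enumerate}
\end{theorem}

\begin{proof}
The base is smooth and the fibers are Calabi-Yau, by Theorem \ref{thm:unobstructed} and Lemma \ref{lem:open}. By Lemma \ref{lem:equality}, $Y$ satisfies $(\mathrm I_2)$. In case (1), Lemma \ref{lem:persist} shows that every $Y_t$ is projective and satisfies $(\mathrm I_2)$ as well. Apply Proposition \ref{prop:criterion} with $i=2$.
\end{proof}

\begin{remark}
The proofs of unobstructedness and of smoothability use the K\"ahler hypothesis only through the Hodge theory of Section \ref{sec:hodge}. That theory is also available when $Y$ merely has a resolution satisfying the $\partial\bar\partial$-lemma (see \cite[\S2.1]{Fri25}). So the smoothability assertions of Theorems \ref{thm:A} and \ref{thm:B} hold in that setting too, as in \cite[Remark 4.1]{Ten26}.
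\end{remark}

\end{document}
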